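# Stability of generalized Ricci solitons from a single Lyapunov function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of K.-H. Lee's dynamical stability and instability theorems for compact steady generalized Ricci solitons. Along a suitable DeTurck flow, the squared speed plus a multiple of the deficit in $\lambda$ is a Lyapunov function, and it bounds the length of the trajectory directly in a high Sobolev norm. The proof needs no slice theorem, no second variation formula and no curvature derivative estimates.

## 1. Introduction

### 1.1 The theorem

Let $M^n$ be closed and connected. Let $(g_c,H_c,f_c)$ be a steady gradient generalized Ricci soliton. This means that $H_c$ is a closed 3-form and
$$\mathrm{Rc}_{g_c}-\tfrac14H_c^2+\nabla^2f_c=0,\qquad d^*H_c+i_{\nabla f_c}H_c=0 .$$
For a section $u=(h,b)$ of $S^2T^*M\oplus\Lambda^2T^*M$, write $g=g_c+h$, always assumed positive definite, and $H=H_c+db$. The generalized Ricci flow is
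$$\partial_tu=\mathcal R(u):=\bigl(-2\mathrm{Rc}_g+\tfrac12H^2,\;-d_g^*H\bigr).$$
Put
$$\lambda(u)=\inf\Bigl\{\int_M\bigl(R-\tfrac1{12}|H|^2+|\nabla f|^2\bigr)e^{-f}dV_g\;:\;\int_Me^{-f}dV_g=1\Bigr\},\qquad \lambda_c=\lambda(0).$$
The infimum is attained by a unique $f_u$. The function $e^{-f_u/2}$ is the normalized ground state of $-4\Delta_g+R-\frac1{12}|H|^2$, with eigenvalue $\lambda(u)$.

Call the soliton a *local maximizer* if $\lambda\le\lambda_c$ on a $C^\infty$-neighbourhood of $0$. Say that a path $u(t)$ *represents* a flow $(g_t,H_t)$ if, for some smooth family of diffeomorphisms $\varphi_t$,
$$(\varphi_t^*g_t,\varphi_t^*H_t)=(g_c+h(t),\,H_c+db(t)).$$

**Theorem 1.**

(a) *Suppose the soliton is a local maximizer. Given $k\ge2$, $\gamma\in(0,1)$ and $\varepsilon>0$, there are $\delta,\nu>0$ with the following property. The generalized Ricci flow from any smooth $u_0$ with $\|u_0\|_{C^{k,\gamma}}<\delta$ exists for all $t\ge0$. It is represented by a path satisfying*
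$$\|u(t)\|_{C^{k,\gamma}}<\varepsilon\ \text{ for all }t,\qquad \|u(t)-u_\infty\|_{C^l}=O(t^{-\nu})\ \text{ for every }l .$$
*The limit $u_\infty$ is a smooth steady gradient soliton with $\lambda(u_\infty)=\lambda_c$.*

(b) *Otherwise there is a generalized Ricci flow on $(-\infty,0]$ with $\lambda>\lambda_c$ at time $0$. It is represented by a path such that, for some $\nu>0$ and every $l$, $\|u(t)\|_{C^l}=O(|t|^{-\nu})$ as $t\to-\infty$.*

This contains Lee's main theorem [L1, Theorem 1.8] and its companion [L1, Theorem 1.9]. Lee assumes $C^{k+2}$-closeness with $k\ge3$ and obtains $C^{k-1}$-control of $(g,H)$.

**The hypothesis.** Theorem 1.8 of [L1] is printed with the hypothesis "linearly stable". Section 5 of that paper identifies this with local maximality, and the proof there uses local maximality. Lee later states the result in that form [L3, Introduction].

Since $\lambda$ is nondecreasing along the flow, the conclusion of (a), like Lee's conclusion, forces $\lambda(u_0)\le\lambda_c$. So local maximality is necessary, and Theorem 1 covers every soliton for which the conclusion is true. It also follows that local maximality means the same in every topology from $C^{2,\gamma}$ to $C^\infty$.

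If "linearly stable" is read literally, as $D^2\lambda(0)\le0$, the printed statement is false. Counterexamples on products of compact simple groups are due to Fusi, Lafuente and Stanfield [FLS]. In §5 we verify directly that the round $S^3$ is one.

### 1.2 Previous proofs and what is new

The simplest previous argument I know is that of Haslhofer and Müller [HM] for Ricci-flat metrics; see also Sun and Wang [SW]. Raffero and Vezzoni [RV] treated the generalized flow with $H_c=0$, and Lee [L1] extended the argument to all solitons. It has four stages:

1. A slice theorem removes the gauge group. For general $H_c$, Lee uses a weighted version of the Rubio–Tipler theorem [RT], later refined to an affine slice [L3].
2. The second variation formula shows that the Hessian on the slice is Fredholm.
3. The Łojasiewicz–Simon theorem of Colding and Minicozzi [CM] is applied, after its hypotheses are checked in both Hölder and $L^2$ norms.
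4. The flow is put in a gradient gauge, which is not strictly parabolic. Curvature derivative estimates, estimates for $f$, and interpolation then convert $L^2$ speed into $C^k$ speed.

The present proof replaces these stages by two inequalities for one gauge-fixed flow $\dot u=F(u)$:
$$|\lambda-\lambda_c|^{1-\theta}\le C\|F\|,\qquad \frac d{dt}\Bigl(\|F\|_*^2+N(\lambda_c-\lambda)\Bigr)\le-c\|F\|^2 .$$
The first has the full velocity $F$ on the right, in place of the gradient of $\lambda$. Since $F$ has elliptic linearization, it needs no slice. The second holds because we damp the gauge directions strongly, so that any growth of the speed is paid for by an increase of $\lambda$. All we need to know about the linearized DeTurck operator is its principal symbol.

Several ideas are borrowed. We use DeTurck's trick [D] and Simon's finite-dimensional reduction [Si], which we prove in the form needed. The exit-time construction of ancient flows is as in [HM]. Lyapunov functions with a kinetic term are familiar from the work of Haraux and Jendoubi on damped systems [HJ]. No result of [L1], [L2] or [L3] is used.

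### 1.3 Standard facts

Norms, adjoints and unmarked operators refer to $g_c$. Let $W^j$ be the $L^2$ Sobolev space with inner product $(v,w)_j=((1-\Delta)^jv,w)_{L^2}$ and norm $\|\cdot\|_j$. Besides the analytic inverse function theorem, we use the following facts.

**(F1) First variation and uniqueness** ([OSW]; [GS, Chapters 5 and 6]). Put
$$G(u)=\mathcal R(u)-(\mathcal L_{\nabla^gf_u}g,\;i_{\nabla^gf_u}H),\qquad \langle v,w\rangle_u=\int_M\langle v,w\rangle_g\,e^{-f_u}dV_g .$$
Then $D\lambda(u)w=\frac12\langle G(u),w\rangle_u$. Smooth generalized Ricci flows are determined by their initial data.

**(F2) Linear elliptic theory.** An operator $S$ of order $2j$ with negative definite principal symbol satisfies Gårding's inequality $(Sv,v)_0\le-c\|v\|_j^2+C\|v\|_0^2$, and is Fredholm of index zero. If $S$ has order one and injective symbol, the $L^2$-projection of a smooth section onto $\overline{\operatorname{im}S}$ equals $S\xi$, where $\xi$ is smooth and $\|\xi\|_1\le C\|S\xi\|_0$ [BE].

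**(F3) Local parabolic theory.** Let $Q$ be a smooth quasilinear second-order operator with $Q(0)=0$, such that $DQ(0)$ has negative definite principal symbol. Every smooth $u_0$ that is sufficiently small in $C^{2,\gamma}$ generates a unique smooth solution of $\dot u=Q(u)$ on $[0,1]$. For each $l\ge2$,
$$\|u(1)\|_{C^l}\le C_l\|u_0\|_{C^{2,\gamma}},\qquad \sup_{[0,1]}\|u(t)\|_{C^{l,\gamma}}\to0\ \text{ as }\ \|u_0\|_{C^{l,\gamma}}\to0 .$$
This is the usual consequence of the inverse function theorem and the Schauder estimates for linear parabolic systems [E].

**(F4) Łojasiewicz's inequality** [Ło]. If $\ell$ is real analytic near $0\in\mathbb R^d$, then $|\ell(y)-\ell(0)|^{1-\theta}\le C|D\ell(y)|$ near $0$, for some $\theta\in(0,\frac12)$.

## 2. The gauge-fixed flow

Fix an integer $m>\frac n2+3$. Then $W^{m-2}$ is an algebra and $W^m\subset C^3$.

**Lemma 2.** *Near any smooth $u$, the maps $u\mapsto\lambda(u)\in\mathbb R$ and $u\mapsto f_u\in W^m$ are analytic in the $W^m$ topology.*

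*Proof.* Apply the implicit function theorem to
$$\bigl(-4\Delta_g+R-\tfrac1{12}|H|^2-\mu\bigr)\psi=0,\qquad\int_M\psi^2dV_g=1,$$
with unknowns $(\psi,\mu)\in W^m\times\mathbb R$. The derivative in $(\psi,\mu)$ is invertible because the lowest eigenvalue is simple. The nearby solutions $\psi$ are positive, so they are the ground states. ∎

### Gauge directions

For a pair $\xi=(X,\alpha)$ consisting of a vector field and a 1-form, set
$$A\xi=(\mathcal L_Xg_c,\;i_XH_c+d\alpha),\qquad A_u\xi=A\xi+\mathcal L_Xu .$$
The variation $A_u\xi$ of $u$ changes $(g,H)$ by $(\mathcal L_Xg,\mathcal L_XH)$. Diffeomorphism invariance of $\lambda$ therefore gives
$$\langle G(u),A_u\xi\rangle_u=0.\tag{1}$$

Let $\pi$ be the $L^2$-projection onto $\overline{\operatorname{im}A}$. Let $\mathfrak k$ be the space of vector fields $X$ such that $A(X,\alpha)=0$ for some $\alpha$. These fields preserve $g_c$ and $H_c$, so $\mathfrak k$ is finite-dimensional.

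**Lemma 3.** *For smooth $v$ we have $\pi v\in\operatorname{im}A$ and $\|\pi v\|_0\le C\|A^*v\|_0$. If $X\perp\mathfrak k$ in $L^2$, then $\|X\|_1\le C\|A(X,\alpha)\|_0$ for every $\alpha$.*

*Proof.* The operator $(X,\alpha)\mapsto(A(X,\alpha),d^*\alpha)$ has injective symbol. Its image is $\operatorname{im}A\oplus\operatorname{im}d^*$, because adding an exact form to $\alpha$ does not change $A(X,\alpha)$. Applying (F2) to $(v,0)$ gives $\pi v=A\xi'$, with $\xi'=(X',\alpha')$ smooth and $\|\xi'\|_1\le C\|\pi v\|_0$. Hence
$$\|\pi v\|_0^2=(A^*v,\xi')_0\le C\|A^*v\|_0\|\pi v\|_0 .$$
For the last claim take $v=A(X,\alpha)$. Then $X-X'\in\mathfrak k$, so $X$ is the projection of $X'$ onto $\mathfrak k^\perp$. Thus $\|X\|_1\le C\|X'\|_1$. ∎

### Damping the gauge directions

Let $V^k=g^{ij}(\Gamma(g)_{ij}^k-\Gamma(g_c)_{ij}^k)$ be DeTurck's vector field. For a constant $\kappa>0$ define
$$Q(u)=\mathcal R(u)+A_u\zeta(u),\qquad \zeta(u)=(V-\nabla f_c,\,-d^*b)-\kappa A^*u .$$
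This is a quasilinear second-order operator. The soliton equations say that $Q(0)=0$.

By DeTurck's computation, the linearization of $-2\mathrm{Rc}+\mathcal L_Vg$ has principal part $\Delta h$. The operator $-d^*db-dd^*b$ has principal part $\Delta b$. Hence
$$P:=DQ(0)=P_0-\kappa AA^*,\qquad P_0=\Delta+\text{terms of order at most one},$$
where $P_0$ does not depend on $\kappa$. In particular, $P$ has negative definite principal symbol.

Choose $C_0\ge0$ with $(P_0v,v)_0\le C_0\|v\|_0^2$. By Lemma 3, we can fix $\kappa$ so large that $\kappa\|A^*v\|_0^2\ge(C_0+1)\|\pi v\|_0^2$. Then
$$(Pv,v)_0\le-\|v\|_0^2+(C_0+1)\|v-\pi v\|_0^2.\tag{2}$$

### Removing the drift along symmetries

We have $\mathcal R(u)=G(u)+A_u(\nabla^gf_u,\,-i_{\nabla^gf_u}b)$. Therefore
$$Q(u)=G(u)+A_u\eta(u),\qquad \eta(u)=\zeta(u)+(\nabla^gf_u,\,-i_{\nabla^gf_u}b).$$
Let $K(u)$ be the $L^2$-projection onto $\mathfrak k$ of the vector part of $\eta(u)$, and define
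$$F(u)=Q(u)-\mathcal L_{K(u)}u .$$
If $A(K,\beta)=0$, then $\mathcal L_Ku=A_u(K,\beta)$. Consequently
$$F(u)=G(u)+A_u(X,\alpha)\quad\text{for some }(X,\alpha)\text{ with }X\perp\mathfrak k.\tag{3}$$

By Lemma 2, $F:W^m\to W^{m-2}$ is analytic near $0$. The vector part of $\eta(0)$ is a gradient, so it is orthogonal to all Killing fields, and $K(0)=0$. Hence $F(0)=0$ and $DF(0)=P$.

**Lemma 4.** *The conclusions of* (F3) *hold for $\dot u=F(u)$. Every smooth solution on an interval containing $0$ represents a generalized Ricci flow with the same value at time $0$.*

*Proof.* A diffeomorphism preserving $(g_c,H_c)$ preserves $\nabla^2f_c$, and hence $\nabla f_c$. It therefore commutes with $Q$, $K$ and $F$, and preserves all our norms.

Suppose $\dot u=Q(u)$, and let $\sigma_t$ be the flow of the time-dependent field $-K(u(t))\in\mathfrak k$. Then
$$\partial_t(\sigma_t^*u)=\sigma_t^*F(u)=F(\sigma_t^*u).$$
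In the same way, the flow of $+K$ turns solutions for $F$ into solutions for $Q$. This transfers (F3).

For the second claim, write $F(u(t))=\mathcal R(u(t))+A_{u(t)}(Y_t,\beta_t)$ and pull $(g,H)$ back by the flow of $-Y_t$. The result $(g_t,H_t)$ satisfies $\partial_tg=-2\mathrm{Rc}+\frac12H^2$ and $\partial_tH=-dd_g^*H$. It is a generalized Ricci flow, with 2-form $b_t=b(0)-\int_0^td^*_{g_s}H_s\,ds$. ∎

## 3. The two inequalities

Let $B$ be the closed ball of radius $r$ about $0$ in $W^m$. We decrease $r$ as needed; the constants $c,C>0$ do not depend on it.

By (1) and (3), $\langle G,F\rangle_u=\langle G,G\rangle_u$. The inner products $\langle\cdot,\cdot\rangle_u$ are uniformly equivalent to $(\cdot,\cdot)_0$ on $B$. Hence
$$\|G(u)\|_0\le C\|F(u)\|_0,\qquad D\lambda(u)F(u)\ge c\|G(u)\|_0^2.\tag{4}$$
These hold for smooth $u\in B$, and so by continuity on all of $B$.

**Proposition 5.** *For some $\theta\in(0,\frac12)$ and small $r$,*
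$$|\lambda(u)-\lambda_c|^{1-\theta}\le C\|F(u)\|_{m-2}\qquad(u\in B).$$

*Proof.* Since $P$ has index zero, there is a bounded finite-rank operator $T$ such that $P+T:W^m\to W^{m-2}$ is invertible. Let $\Psi$ be the analytic local inverse of $F+T$.

Given small $u$, put $\rho=\|F(u)\|_{m-2}$ and $u'=\Psi(Tu)$. Since $u=\Psi(Tu+F(u))$, we have $\|u-u'\|_m\le C\rho$. On the segment from $u$ to $u'$ we therefore have $\|F\|_{m-2}\le C\rho$. By (F1) and (4), also $\|D\lambda\|\le C\rho$ on this segment. It follows that
$$|\lambda(u)-\lambda(u')|\le C\rho^2 .$$
Now apply (F4) to $\lambda\circ\Psi$ on the finite-dimensional space $\operatorname{im}T$. This gives
$$|\lambda(u')-\lambda_c|^{1-\theta}\le C\|D\lambda(u')\|\le C\rho .$$
Since $2(1-\theta)>1$, the two estimates prove the claim. ∎

Gårding's inequality for $(1-\Delta)^{m-1}P$ reads
$$(Pv,v)_{m-1}\le-c\|v\|_m^2+C_1\|v\|_0^2 .$$
Define the inner product $(v,w)_*=(v,w)_{m-1}+C_1(v,w)_0$. By (2) and Cauchy–Schwarz,
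$$(Pv,v)_*\le-c\|v\|_m^2+C\|v-\pi v\|_0^2,\qquad |(v,w)_*|\le C\|v\|_{m-2}\|w\|_m.\tag{5}$$

**Proposition 6.** *For large $N$ and small $r$, the function*
$$E(u)=\|F(u)\|_*^2+N\bigl(\lambda_c-\lambda(u)\bigr)$$
*satisfies $\frac d{dt}E\le-c\|\dot u\|_m^2$ along every smooth solution of $\dot u=F(u)$ in $B$.*

*Proof.* Let $v=F(u)$. By (3), $v=G+A\xi+\mathcal L_Xu$, where $\xi=(X,\alpha)$ and $X\perp\mathfrak k$. Lemma 3 gives
$$\|\mathcal L_Xu\|_0\le C\|u\|_{C^1}\|X\|_1\le Cr\|A\xi\|_0\le Cr\bigl(\|v-G\|_0+\|\mathcal L_Xu\|_0\bigr).$$
Absorbing the last term and using (4), we get $\|\mathcal L_Xu\|_0\le Cr\|v\|_0$. Hence
$$\|v-\pi v\|_0\le\|v-A\xi\|_0\le\|G\|_0+Cr\|v\|_0.\tag{6}$$

Next, $\dot v=DF(u)v$ and $\|(DF(u)-P)v\|_{m-2}\le Cr\|v\|_m$. So (5) and (6) give
$$\frac12\frac d{dt}\|v\|_*^2\le(Pv,v)_*+Cr\|v\|_m^2\le-(c-Cr)\|v\|_m^2+C\|G\|_0^2 .$$
Finally, $\|G\|_0^2\le C\frac d{dt}\lambda$ by (4). Take $r$ small and $N$ large. ∎

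## 4. Proof of Theorem 1

Take $r$ small enough that Lemma 4 applies to all smooth data in $B$. A solution of $\dot u=F(u)$ can then be continued for as long as it stays in $B$. After one unit of time in $B$, it obeys uniform bounds in every $C^l$.

Since $\|F\|_{m-2}$ is bounded on $B$, (5) gives
$$\|F\|_*^2\le C\min\bigl(\|F\|_m,\|F\|_m^2\bigr)\le C\|F\|_m^{1/(1-\theta)} .$$
Together with Proposition 5, this yields $|E|^{1-\theta}\le C\|F\|_m$.

Put $\Phi(s)=\operatorname{sgn}(s)|s|^\theta$, and write $E(t)$ for $E(u(t))$. For a solution in $B$, Proposition 6 now gives
$$\dot E\le-c|E|^{2-2\theta},\qquad \int_{t_1}^{t_2}\|\dot u\|_m\,dt\le C\bigl[\Phi(E(t_1))-\Phi(E(t_2))\bigr].\tag{7}$$
Indeed, where $E\ne0$ we have $-\frac d{dt}\Phi(E)=-\theta|E|^{\theta-1}\dot E\ge c\|\dot u\|_m$. The zero set of the monotone function $E(t)$ is an interval, and $\dot u=0$ on its interior.

**Proof of (a).** Choose $m$ so large and $r$ so small that $\lambda\le\lambda_c$ and $\|u\|_{C^{k,\gamma}}<\varepsilon$ on $B$. Then $E\ge0$ at smooth points of $B$.

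By Lemma 4, for small $\delta$ the solution from $u_0$ satisfies $\|u(t)\|_{C^{k,\gamma}}<\varepsilon$ on $[0,1]$, and
$$\|u(1)\|_m+CE(1)^\theta<r/2 .$$
By (7), $\|u(t)\|_m<r/2$ for $t\ge1$ as long as the solution stays in $B$. It therefore never leaves $B$ and exists for all time.

The first inequality in (7) gives $E(t)=O(t^{-1/(1-2\theta)})$. The second then gives a limit $u_\infty$ with
$$\|u(t)-u_\infty\|_m\le CE(t)^\theta=O(t^{-2\nu}),\qquad \nu=\frac{\theta}{2-4\theta}.$$
The uniform higher bounds and the inequality $\|w\|_l^2\le\|w\|_0\|w\|_{2l}$ give the rate $t^{-\nu}$ in every norm.

Since $E(u_\infty)=0$ and both terms of $E$ are nonnegative, $\lambda(u_\infty)=\lambda_c$ and $F(u_\infty)=0$. By (4), $G(u_\infty)=0$, which is the soliton equation. By Lemma 4 and uniqueness, $u(t)$ represents the generalized Ricci flow from $u_0$.

**Proof of (b).** Choose solutions $u_i$ with $u_i(0)\to0$ smoothly and $\lambda(u_i(0))>\lambda_c$.

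Each $u_i$ reaches $\partial B$. Otherwise the monotonicity of $\lambda$ and Proposition 5 would bound its speed away from zero. Proposition 6 would then force $E\to-\infty$. This is impossible, because $E\ge N(\lambda_c-\lambda)$ is bounded below on $B$.

The first hitting times $T_i$ tend to infinity, by iterating the estimates of Lemma 4. On $[1,T_i]$, both $u_i$ and $\dot u_i=F(u_i)$ are uniformly bounded in every $C^l$. By Arzelà–Ascoli, a subsequence of $u_i(T_i+\cdot)$ converges in every $C^l$, locally uniformly in time. The limit is a smooth solution $u:(-\infty,0]\to B$ with $\|u(0)\|_m=r$.

Apply (7) to $u_i$ on $[0,T_i+t]$ and let $i\to\infty$. Since $u_i(0)\to0$ and $E(u_i(0))\to0$, we obtain
$$\|u(t)\|_m\le-C\,\Phi\bigl(E(u(t))\bigr).\tag{8}$$
Thus $E\le0$ along $u$. Moreover $E(u(0))<0$, so $\lambda(u(0))>\lambda_c$.

By (7), the nonnegative function $e(s)=-E(u(-s))$ satisfies $e'\le-ce^{2-2\theta}$. Hence (8) gives $\|u(t)\|_m=O(|t|^{-2\nu})$. The rate in the other norms follows as in (a), and Lemma 4 supplies the generalized Ricci flow. ∎

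## 5. Linear stability

This section is not needed for Theorem 1. It recovers the linear stability results of [L1] and shows that $D^2\lambda(0)\le0$ cannot replace local maximality.

The pair $(g_c,H_c)$ is *Bismut-flat* if the connection $\nabla^+$ is flat, where $\nabla^\pm=\nabla\pm\frac12g_c^{-1}H_c$.

**Theorem 7.**

(i) *Every closed Bismut-flat manifold satisfies $D^2\lambda(0)\le0$.*

(ii) *The unit sphere $S^3$ with $H_c=2\,dV$, which is Bismut-flat, is not a local maximizer.*

Part (i) contains [L1, Theorem 1.4], without its Einstein and curvature hypotheses. It was first obtained in [L2, Corollary 1.2] from a general second variation formula. The connection $\bar\nabla$ below comes from that paper. The family used for (ii) is Sfetsos's deformation of the $SU(2)$ Wess–Zumino–Witten model [Sf]; see [SSS] for the corresponding $C$-function.

*Proof of (i).* For closed $H$ we have the standard identities [GS, Chapter 3]
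$$R^+(X,Y,Z,W)=R^-(Z,W,X,Y),\qquad \mathrm{Rc}^+=\mathrm{Rc}-\tfrac14H^2-\tfrac12d^*H .$$
So $\nabla^-$ is also flat, and $(g_c,H_c)$ is a soliton with constant $f_c$. Since $G(0)=0$ by (4), the minimizer $f_0$ is constant as well. Identify a pair $(h,b)$ with the 2-tensor $h+b$. Then $\mathcal R(Y,X)=-2\mathrm{Rc}^+(X,Y)$.

Locally, let $X$ be $\nabla^-$-parallel, and let $Y$, $Z$ and an orthonormal frame $e_i$ be $\nabla^+$-parallel. Repeated indices are summed. We have
$$[X,Y]=\nabla_X^+Y-\nabla_Y^-X=0,\qquad e_ie_i=\Delta,\qquad [Y,e_i]=c_{ij}e_j .$$
The coefficients $c_{ij}=-H_c(Y,e_i,e_j)$ are skew. They are constant, because $[Y,e_i]$ and $e_j$ commute with every such $X$.

From $\nabla_XY=\nabla_YX=\frac12H_c(Y,X,\cdot)^\sharp$ we get
$$A(U,\alpha)(Y,X)=Y\bigl((U^\flat+\alpha)(X)\bigr)+X\bigl((U^\flat-\alpha)(Y)\bigr).$$
So $\operatorname{im}A$ consists of the tensors $Y(\beta_1(X))+X(\beta_2(Y))$, where $\beta_1,\beta_2$ are arbitrary 1-forms.

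Vary in a direction $w$, and define a 3-tensor $\Theta$ by $\Theta(X,\cdot,\cdot)=d(w(\cdot,X))$. Koszul's formula and the invariant formula for the exterior derivative give
$$\begin{aligned}2g_c(\dot\nabla^+_XY,Z)&=Xw(Y,Z)+Yw(Z,X)-Zw(Y,X)-w([Y,Z],X)\\&=Xw(Y,Z)+\Theta(X,Y,Z).\end{aligned}$$
In a parallel frame, the variation of the curvature is the exterior derivative of the variation of the connection forms. The exact form $d(w(Y,Z))$ drops out, so
$$2\dot{\mathrm{Rc}}{}^+(X,Y)=e_i\Theta(X,Y,e_i)-X\Theta(e_i,Y,e_i).$$
With $w_i=w(e_i,X)$, the first term is
$$e_i\bigl(Yw_i-e_iw(Y,X)-c_{ij}w_j\bigr)=Y(e_iw_i)-\Delta(w(Y,X))-c_{ij}(e_jw_i+e_iw_j).$$
The last sum vanishes by skewness. The expressions $e_iw_i=\operatorname{div}w(\cdot,X)$ and $\Theta(e_i,Y,e_i)$ define global 1-forms in $X$ and $Y$ respectively.

Let $\bar\nabla$ be the connection acting by $\nabla^+$ on the first slot and by $\nabla^-$ on the second. We have shown that
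$$DG(0)w\equiv D\mathcal R(0)w\equiv-\bar\nabla^*\bar\nabla w\pmod{\operatorname{im}A},$$
where the first congruence holds because $f_0$ is constant.

Differentiating (1) at $0$ shows that $\operatorname{im}A$ lies in the kernel of $D^2\lambda(0)$. By Lemma 3 we may therefore assume $w\perp\operatorname{im}A$. Then
$$D^2\lambda(0)(w,w)=-\tfrac12e^{-f_0}\|\bar\nabla w\|_0^2\le0 .\qquad∎$$

*Proof of (ii).* Write $g_c=ds^2+\sin^2\!s\;g_{S^2}$, and let $\omega$ be the area form of $S^2$. For $a>0$ put $p=a^2-1$ and $q=1+p\sin^2s$, and define
$$g=a\Bigl(ds^2+\frac{\sin^2s}{q}\,g_{S^2}\Bigr),\qquad b=\frac{p\sin^3s\cos s}{q}\,\omega .$$
In terms of the smooth function $x=\cos s$,
$$q=a^2-px^2,\qquad g=\frac aq\,(g_c+p\,dx^2),\qquad b=-\frac{px}{q}*dx .$$
So these data are smooth, and they tend smoothly to $(g_c,0)$ as $a\to1$.

The warping function $\rho=q^{-1/2}\sin s$ satisfies $\rho'=q^{-3/2}\cos s$. Let $\psi=\sqrt q$. Using $p\cos^2s=a^2-q$, we compute
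$$aR=-\frac{4\rho''}{\rho}+\frac{2(1-\rho'^2)}{\rho^2}=2p+\frac{2p-8}{q}+\frac{14a^2}{q^2},$$
$$\frac{a\,\Delta_g\psi}{\psi}=\frac{(\rho^2\psi')'}{\rho^2\psi}=-1-\frac2q+\frac{3a^2}{q^2},$$
$$H=\Bigl(p+\frac{2a^2}{q}\Bigr)\rho^2\,ds\wedge\omega,\qquad \frac a{12}|H|_g^2=\frac{p^2}{2a^2}+\frac{2p}{q}+\frac{2a^2}{q^2}.$$
In the combination $-4\Delta_g\psi/\psi+R-\frac1{12}|H|^2$, all terms containing $q$ cancel. Thus $\psi$ is a positive eigenfunction, hence a ground state, and
$$\lambda=\frac{2p+4}{a}-\frac{p^2}{2a^3}=4+\frac{(a-1)^3(3a+1)}{2a^3}.$$
This exceeds $\lambda_c=4$ for every $a>1$. ∎

By Theorem 1(b), a nontrivial ancient flow therefore emerges from the linearly stable round $S^3$.
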